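\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{definition}{\medskip\noindent{\it Definition:\/} }{\medskip}
\newenvironment{remark}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Coupled external source ensembles and the large $n$ limit
of the Kazakov--Migdal model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kazakov--Migdal model is a lattice gauge theory in which each site
carries an $n\times n$ Hermitian matrix whose external source is supplied
by its neighbors. For every confining potential $V$ and every $D$-regular
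graph, we prove that the model reduces at large $n$ to a single matrix, and
that neighboring sites have asymptotically the same eigenvalue
distribution. If $V''\geq\kappa>D$, the partition function equals its Bethe
lattice value up to a bounded factor per site, and linear statistics have
bounded fluctuations around the Bethe lattice mean. These bounds depend
only on $\kappa$ and $D$, and the threshold $\kappa=D$ is sharp. For
Gaussian $V$ we identify the bounded factor as a product of Ihara zeta
functions and determine the global and local eigenvalue fluctuations,
whenever the integral converges.
\end{abstract}

\section{External source ensembles coupled along a graph}

The subject of this paper is the ensemble introduced by Kazakov and Migdal
\cite{KM} under the name of induced QCD,
\begin{equation} \label{model}
 \frac{1}{Z_n(G)}\prod_{x} e^{-n\Tr V(M_x)}\,dM_x
 \prod_{xy\in E} e^{n\Tr (M_xU_{xy}M_yU_{xy}^*)}\,dU_{xy}.
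\end{equation}
Here $G$ is a $D$-regular graph, $D\geq 2$, with $v$ vertices and edge set
$E$. Multiple edges and loops are allowed, and a loop counts twice in the
degree. Each vertex carries an $n\times n$ Hermitian matrix $M_x$, and each
edge a unitary matrix $U_{xy}=U_{yx}^*$, integrated with normalized Haar
measure. The original case is the periodic cubic lattice of dimension
$D/2$. We always assume that $V$ is continuous and
\begin{equation} \label{growth}
 V(t)\geq \tfrac12\kappa t^2-C_0 \qquad\text{for some }\kappa>D.
\end{equation}
One cannot allow $\kappa=D$. For $V(t)=Dt^2/2$ the integrand is unchanged
when the same scalar is added to all $M_x$, so that $Z_n(G)=\infty$.

At a vertex $x$ without loops, the conditional law of $M_x$ given all other
variables is the external source ensemble
\[ \frac1Z e^{-n\Tr(V(M)-AM)}dM,\qquad A=\sum_{y\sim x}U_{xy}M_yU_{xy}^*. \]
For a fixed source this ensemble is determinantal, by Zinn-Justin
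\cite{ZJ}, and Bleher and Kuijlaars \cite{BK} described it by multiple
orthogonal polynomials. In (\ref{model}) the sources are random and are
produced by the system itself.

The solution of (\ref{model}) in the physics literature starts from the
assumption that the large $n$ limit is dominated by a saddle point which is
the same at all sites, the master field \cite{KM,Mig,Mak,Mat}. The saddle
point equation is then that of a matrix model on the $D$-regular tree, or
Bethe lattice \cite{Gr,Bou}. For Gaussian $V$, Gross \cite{Gr} found a
semicircular solution, and Aoki, Gocksch and Shen \cite{AGS} studied the
fluctuations around it. Matsuura and Ohta \cite{MO} used large $n$
factorization of Wilson loops to express $Z_n(G)$ through Ihara zeta
functions.

On the rigorous side, Guionnet \cite{Gui} proved that the free energy of a
fixed lattice converges to the value of a variational problem with one
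unknown measure for each site. She noted that the convexity which gives
uniqueness in the two-matrix model is lost here. Indeed, after the
$U_{xy}$ are integrated out, each site carries the Vandermonde determinant
to the power $2-D$. To our knowledge it has remained open, outside the
perturbative regime of methods such as \cite{CGM}, whether the minimizer is
constant, and even whether it is Gross's semicircle in the Gaussian case.

We begin with moments of the characteristic polynomial of a deterministic
plus random matrix. In Section 2 they yield a strict Cauchy--Schwarz
inequality for the Harish-Chandra--Itzykson--Zuber integral. From it we
deduce, for every $V$ satisfying (\ref{growth}), that the master field is
constant and that
\[ \frac1v\log Z_n(G)=\log z_n+O(n), \]
where $z_n$ is an integral over one matrix, see Section 3. The natural
scale of both sides is $n^2$, and the error is uniform in $G$.

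Our main result is in Section 4. If $V''\geq\kappa>D$, then
\begin{equation} \label{intro}
 \frac1v\log Z_n(G)=\log b_n+O(1),
\end{equation}
where $b_n$ is the partition function per site of the Bethe lattice. The
error is uniform in $n$, $G$ and $V$. The eigenvalue distributions follow
the Bethe lattice solution with the optimal accuracy $1/n$, and the
variational problem has a unique minimizer. In Section 5 we compute the
$O(1)$ term and the eigenvalue fluctuations for Gaussian $V$.

\section{Characteristic polynomials and the unitary integral}

We use the norm $|M|^2=\Tr M^2$ and the corresponding Lebesgue measure
$dM$. The word \emph{invariant} refers to unitary conjugation, and $\mu_M$
is the normalized eigenvalue counting measure of $M$. Put
\[ I(A,B)=\int e^{n\Tr(AUBU^*)}dU. \]
By Jensen's inequality and the Cauchy--Schwarz inequality for the trace,
\begin{gather}
 e^{\Tr A\Tr B}\leq I(A,B)\leq e^{n(|A|^2+|B|^2)/2}, \label{Ibounds}\\
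 |\log I(A,B)-\log I(A,B')|\leq n|A|\,|B-B'|. \label{ILip}
\end{gather}
In this section $Y$ is an $n\times n$ matrix of independent centered complex
Gaussian variables with $\E|Y_{ij}|^2=1/n$.

\begin{proposition} \label{prop21}
Let $g$ be an invariant holomorphic polynomial on $\mathbb C^{n\times n}$.
Then for Hermitian $A$ and $B$,
\begin{equation} \label{gineq}
 |g(B)|^2\,I(A,B)^2\leq \E|g(A+Y)|^2\; I(A,A)\,I(B,B).
\end{equation}
\end{proposition}

\begin{proof}
Use the inner product $\langle f,h\rangle=\E f(Y)\overline{h(Y)}$ for entire
functions. Let $\chi_A(Z)=e^{n\Tr ZA}$ and $\psi_A=\int \chi_{UAU^*}dU$.
Completing the square gives $\langle f,\chi_B\rangle=f(B)$ for $f$ of
exponential type. Since $g\psi_A$ is invariant,
\[ \langle g\psi_A,\psi_B\rangle=g(B)I(A,B),\qquad \|\psi_B\|^2=I(B,B). \]
Completing the square also gives, for Hermitian $A'$ and $A''$,
\[ \langle g\chi_{A'},g\chi_{A''}\rangle
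   =e^{n\Tr A'A''}\,\E\big[g(A''+Y)\overline{g(A'+Y)}\big]. \]
If $A'$ and $A''$ are conjugate to $A$, the last expectation is at most
$\E|g(A+Y)|^2$ in modulus, because $g$ and the law of $Y$ are invariant.
Averaging over $A'$ and $A''$, we find
$\|g\psi_A\|^2\leq I(A,A)\,\E|g(A+Y)|^2$. Now apply the Cauchy--Schwarz
inequality to $\langle g\psi_A,\psi_B\rangle$.
\end{proof}

The choice $g=1$ gives the familiar positivity of the kernel $I$,
\begin{equation} \label{CS}
 I(A,B)\leq \sqrt{I(A,A)I(B,B)}.
\end{equation}
To gain a factor $e^{-cn^2}$ we take for $g$ a power of the characteristic
polynomial.

\begin{lemma} \label{lemma22}
If $A$ is Hermitian, ${\rm Im}\,z\geq2$, and $j\in\{0,\ldots,n\}$, then
\[ \E|\det(z-A-Y)|^{2j}\leq 2^{j^2}|\det(z-A)|^{2j}. \]
\end{lemma}

\begin{proof}
The matrix $R=(z-A)^{-1}$ has operator norm at most $1/2$. We use standard
identities for Schur functions, see \cite{Mac}. The dual Cauchy identity
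reads
\[ \det(1-RY)^j=\sum_\lambda(-1)^{|\lambda|}s_{\lambda'}(1^j)s_\lambda(RY), \]
where $\lambda$ has at most $n$ rows and $j$ columns. Since $YU$ has the
same law as $Y$ for unitary $U$, Schur orthogonality shows that the terms
are orthogonal, and that
\[ \E|s_\lambda(RY)|^2
  =\frac{s_\lambda(R^*R)\,\E s_\lambda(YY^*)}{s_\lambda(1^n)^2}
  =\frac{s_\lambda(R^*R)}{s_\lambda(1^n)}
    \prod_{(a,b)\in\lambda}\Big(1+\frac{b-a}{n}\Big)
  \leq 4^{-|\lambda|}\,2^{|\lambda|}. \]
Finally, $\sum_\lambda s_{\lambda'}(1^j)^22^{-|\lambda|}\leq 2^{j^2}$ by the
Cauchy identity.
\end{proof}

For probability measures with finite second moment we define
\[ d(\mu,\nu)=\min\Big\{1,\ \sup_{{\rm Im}\,z\geq2}
   \Big|\int\log|z-t|\,d(\mu-\nu)(t)\Big|\Big\}. \]
This is a metric, and it is dominated by the Wasserstein distance $W_1$. On
a set of measures with bounded second moments it therefore metrizes weak
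convergence.

\begin{corollary} \label{cor23}
For all Hermitian $A$ and $B$,
\[ I(A,B)\leq \exp\Big(\frac12-\frac{n^2}{4}d(\mu_A,\mu_B)^2\Big)
   \sqrt{I(A,A)I(B,B)}. \]
\end{corollary}

\begin{proof}
Fix $z$ and let $L=\log|\det(z-B)|-\log|\det(z-A)|$. By symmetry we may
assume $L\geq0$. Take $g(Z)=\det(z-Z)^j$ with $j=\lfloor\min(L,n)\rfloor$.
By Proposition \ref{prop21} and Lemma \ref{lemma22},
\[ \frac{I(A,B)^2}{I(A,A)I(B,B)}\leq 2^{j^2}e^{-2jL}\leq e^{-j^2}
   \leq e^{1-\min(L,n)^2/2}. \]
It remains to optimize over $z$.
\end{proof}

\section{Reduction to a single matrix}

Integrating out the $U_{xy}$ in (\ref{model}) leaves the density
\begin{equation} \label{marginal}
 \frac1{Z_n(G)}\prod_xe^{-n\Tr V(M_x)}\prod_{xy\in E}I(M_x,M_y).
\end{equation}
We compare it with the one-matrix ensemble
\begin{equation} \label{onesite}
 d\nu_n(M)=\frac1{z_n}e^{-n\Tr V(M)}I(M,M)^{D/2}dM,
\end{equation}
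which is well defined by (\ref{growth}) and (\ref{Ibounds}). For even $D$ it
is the model on one vertex with $D/2$ loops, as in the reduction of Eguchi
and Kawai \cite{EK,Mak}. In this section constants may depend on $V$ and
$D$, but not on $n$ or $G$.

\begin{lemma} \label{lemma31}
There is an invariant set $S$ with $\nu_n(S)\geq e^{-Cn}$ such that
\[ I(M,M')\geq e^{-Cn}\sqrt{I(M,M)I(M',M')}\qquad\text{for }M,M'\in S. \]
\end{lemma}

\begin{proof}
The unit ball of the operator norm has volume at least $(c/n)^{n^2/2}$, and
$I(M,M)\geq1$. Hence $z_n\geq(c'/n)^{n^2/2}$. By (\ref{growth}) and
(\ref{Ibounds}),
\[ z_n\,\nu_n(|M|^2>Rn)\leq e^{C_0n^2-(\kappa-D)Rn^2/4}
   \Big(\frac{4\pi}{n(\kappa-D)}\Big)^{n^2/2}. \]
So we can fix $R$ with $\nu_n(|M|^2\leq Rn)\geq1/2$ for all $n$.

Divide the set $|M|^2\leq Rn$ into cells according to the integers
$m_i=\lfloor na_i\rfloor$, where $a_1\leq\cdots\leq a_n$ are the eigenvalues
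of $M$. The positive $m_i$ and the negative $m_i$ define two partitions of
size at most $(\sqrt R+1)n^2$, and these determine the cell. An integer $N$
has at most $e^{C\sqrt N}$ partitions, so there are at most $e^{Cn}$ cells.
Let $S$ be a cell of largest measure.

If $M,M'\in S$, then $|M-M'|\leq n^{-1/2}$ after a conjugation of $M'$. By
(\ref{ILip}), $\log I(M,M')$ is within $n\sqrt R$ of both $\log I(M,M)$ and
$\log I(M',M')$.
\end{proof}

\begin{theorem} \label{theorem32}
Assume {\rm(\ref{growth})}. There is a constant $C$ such that for every $n$
and every $D$-regular graph $G$:
\begin{enumerate}
\item[\rm (a)] $e^{-Cnv}z_n^v\leq Z_n(G)\leq z_n^v$.
\item[\rm (b)] The joint law of the $M_x$ is at most
$e^{Cnv}\nu_n^{\otimes v}$.
\item[\rm (c)] The eigenvalue distributions of neighbors satisfy
\[ \frac1{|E|}\sum_{xy\in E}\E\,d(\mu_{M_x},\mu_{M_y})^2\leq\frac Cn. \]
\end{enumerate}
\end{theorem}

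\begin{proof}
By (\ref{CS}) we have $\prod_{xy}I(M_x,M_y)\leq\prod_xI(M_x,M_x)^{D/2}$.
This gives the upper bound in (a). The lower bound follows by restricting
every $M_x$ to the set $S$ of Lemma \ref{lemma31}. The pointwise inequality
and the lower bound together give (b).

If we use Corollary \ref{cor23} in place of (\ref{CS}), we obtain
\[ \E\exp\Big(\frac{n^2}4\sum_{xy\in E}d(\mu_{M_x},\mu_{M_y})^2\Big)
   \leq\frac{e^{|E|/2}z_n^v}{Z_n(G)}\leq e^{Cnv}. \]
Jensen's inequality then gives (c).
\end{proof}

Guionnet and Zeitouni \cite[Theorem 1.1]{GZ} proved that
$n^{-2}\log I(A_n,B_n)$ has a limit $\mathcal I(\mu,\nu)$ whenever
$\mu_{A_n}\to\mu$ and $\mu_{B_n}\to\nu$, with the spectra in a fixed compact
set. By (\ref{ILip}), $\mathcal I$ extends continuously to the space
$\mathcal P_2$ of measures with finite second moment, with the Wasserstein
distance $W_2$, and the convergence is uniform on compact subsets of
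$\mathcal P_2$. Define
\begin{equation} \label{defF}
 F(\mu)=\int V\,d\mu-\iint\log|s-t|\,d\mu(s)d\mu(t)-\frac D2\,\mathcal I(\mu,\mu).
\end{equation}

\begin{corollary} \label{cor33}
Suppose $V(t)/t^2\to\infty$ as $|t|\to\infty$. Then the set $\mathcal M$ of
minimizers of $F$ in $\mathcal P_2$ is nonempty and compact, and uniformly
in $G$,
\[ \frac1{n^2v}\log Z_n(G)-\frac12\log\frac{2\pi}n\ \longrightarrow\
   \frac34-\min F. \]
For each $\delta>0$, the expected fraction of vertices with
$d(\mu_{M_x},\mathcal M)\geq\delta$ is at most $C_\delta/n$.
\end{corollary}

\begin{proof}
Let $F_0$ consist of the first two terms of $F$. Under the ensemble
$e^{-n\Tr V(M)}dM$, the measure $\mu_M$ satisfies a large deviation
principle in the weak topology, with speed $n^2$ and good rate function
$F_0-\min F_0$ \cite[Theorem 2.6.1]{AGZ}. By the same theorem, the total
mass of this ensemble is
$(2\pi/n)^{n^2/2}\exp(n^2(\frac34-\min F_0)+o(n^2))$, since $\frac34$ is the
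value of $\min F_0$ for the potential $t^2/2$.

Comparison with the potential $V/2$ gives exponential tightness on the sets
$\{\int Vd\mu\leq R\}$. These are compact in $\mathcal P_2$, so the
principle holds in $\mathcal P_2$. The same comparison and (\ref{Ibounds})
verify the moment condition in Varadhan's lemma for the weight
$I(M,M)^{D/2}$. We obtain the asymptotics of $z_n$, and a large deviation
principle for $\nu_n$ with good rate function $F-\min F$. Theorem
\ref{theorem32}(a) now gives the limit.

There is $c>0$ with $\nu_n(d(\mu_M,\mathcal M)\geq\delta)\leq e^{-cn^2}$ for
large $n$. If $N$ is the number of exceptional vertices, Theorem
\ref{theorem32}(b) gives $\E e^{cn^2N}\leq e^{Cnv}2^v$. Hence
$\E N\leq C_\delta v/n$.
\end{proof}

\section{Convex potentials and the Bethe lattice}

From now on $V(t)-\frac12\kappa t^2$ is convex, with $\kappa>D$. Let $q$ be
the unique number with
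\begin{equation} \label{defq}
 \kappa=\frac1q+(D-1)q,\qquad 0<q<\frac1{D-1}.
\end{equation}
We call a function $W$ $\alpha$-convex if $W-\frac\alpha2|M|^2$ is convex,
and then we call $e^{-W}$ $\alpha$-log-concave. For example, $n\Tr V$ is
$n\kappa$-convex. Two classical facts will be used.

\begin{itemize}
\item An $\alpha$-log-concave probability measure has covariance at most
$1/\alpha$. Its convolution with the Gaussian of variance $t$ is
$(\alpha^{-1}+t)^{-1}$-log-concave (Brascamp and Lieb \cite{BL}).
\item The Brenier map from the centered Gaussian of variance $1/\alpha$ to
such a measure is $1$-Lipschitz (Caffarelli \cite{Caf}). So the measure
inherits the Gaussian concentration and logarithmic Sobolev inequalities.
If the measure is invariant, then the map commutes with conjugation, by its
uniqueness.
\end{itemize}

We first solve the recursion of the Bethe lattice.

\begin{lemma} \label{lemma41}
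There is an invariant convex function $u$, with $\frac{nq}2|M|^2-u$ convex,
such that $W=n\Tr V-(D-1)u$ is $(n/q)$-convex and
\begin{equation} \label{bethe}
 e^{u(M)}=\frac{\int e^{n\Tr MM'-W(M')}dM'}{\int e^{-W(M')}dM'}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of invariant $u$ such that $u$ and
$\frac{nq}2|M|^2-u$ are convex, $u(0)=0$, and $|\nabla u(0)|\leq R$. It is
convex, and compact for locally uniform convergence. For $u\in\mathcal C$,
the function $W$ is $(n/q)$-convex by (\ref{defq}).

Let $\tilde u$ be the logarithm of the right-hand side of (\ref{bethe}). Its
Hessian is $n^2$ times the covariance of an $(n/q)$-log-concave measure, so
it lies between $0$ and $nq$. Also, $\nabla\tilde u(0)$ is $n$ times the
mean of $e^{-W}$. This mean is within $\sqrt{nq}$ of the minimizer of $W$,
and the minimizer has norm at most $\frac qn|\nabla W(0)|$, where any
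subgradient may be used. Thus
\[ |\nabla\tilde u(0)|\leq C(n,V)+q(D-1)R. \]
This is at most $R$ if $R$ is large. So $u\mapsto\tilde u$ maps $\mathcal C$
into itself. It is continuous by dominated convergence, and the
Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

\begin{definition}
Fix $u$ as in Lemma \ref{lemma41}. With $a_0=\int e^{-W}dM$ and
$a_1=\int e^{u-W}dM$, we put
\[ d\omega_n=\frac1{a_1}e^{u-W}dM,\qquad
   b_n=a_1\Big(\frac{a_0}{a_1}\Big)^{D/2}, \]
and
\[ k(M,M')=\frac{a_1}{a_0}e^{n\Tr MM'-u(M)-u(M')},\qquad
   K_n(M,M')=\int k(M,UM'U^*)\,dU. \]
\end{definition}

By (\ref{bethe}), $k$ is a symmetric Markov kernel with respect to
$\omega_n$. The corresponding Markov chain on the $D$-regular tree is a Gibbs
measure for the matrix model (\ref{model}) on that tree, with all
$U_{xy}=1$, and $\omega_n$ is its one-site marginal. Since
$u-W=Du-n\Tr V$, we can rewrite (\ref{marginal}) as the measure
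\begin{equation} \label{rewritten}
 \frac{b_n^v}{Z_n(G)}\prod_{xy\in E}K_n(M_x,M_y)\prod_xd\omega_n(M_x).
\end{equation}
We now come to our main result.

\begin{theorem} \label{theorem42}
Let $V(t)-\frac12\kappa t^2$ be convex, with $\kappa>D$. There are $r>1$ and
$C$, depending only on $\kappa$ and $D$, such that for every $n$ and every
$D$-regular graph $G$:
\begin{enumerate}
\item[\rm (a)] $e^{-Cv}b_n^v\leq Z_n(G)\leq e^{Cv}b_n^v$.
\item[\rm (b)] The joint law of the $M_x$ has a density with respect to
$\omega_n^{\otimes v}$ whose $L^r$ norm is at most $e^{Cv}$.
\item[\rm (c)] For every $1$-Lipschitz function $h$,
\[ \frac1v\sum_x\E\Big(\Tr h(M_x)-\int\Tr h\,d\omega_n\Big)^2\leq C. \]
\item[\rm (d)] If also $V(t)/t^2\to\infty$, then $F$ has a unique minimizer.
It is the limit of the mean eigenvalue distribution of $\omega_n$.
\end{enumerate}
\end{theorem}

On a periodic lattice all terms in (c) are equal, so the bound holds at each
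site, uniformly in the volume.

The idea of the proof is that $K_n$ acts only on invariant functions. There
are few of these: the number of independent invariant polynomials of degree
$j$ is at most the partition number $p(j)$, whatever $n$ is. To exploit this
we interpolate the kernel $k$ by a diffusion.

Let $(X_t)_{0\leq t\leq1}$ be Hermitian Brownian motion of variance $1/n$ per
unit time, started from Lebesgue measure, weighted by
$\phi(X_0)\phi(X_1)$ with $\phi=e^{-W+n|M|^2/2}$, and normalized. It is a
Markov diffusion, symmetric under $t\mapsto1-t$, and $(X_0,X_1)$ has the law
$k\,d\omega_n\,d\omega_n$. The law $\rho_t$ of $X_t$ is invariant, with
density proportional to $\phi_t\phi_{1-t}$, where $\phi_t$ is the
convolution of $\phi$ with the Gaussian of variance $t/n$. Now $\phi$ is
$(n/c)$-log-concave with $c=q/(1-q)$. Hence $\rho_t$ is
$(n/\sigma_t^2)$-log-concave, where
\begin{equation} \label{sigmat}
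 \frac1{\sigma_t^2}=\frac1{c+t}+\frac1{c+1-t},\qquad
 \int_0^{1/2}\frac{dt}{\sigma_t^2}=\int_{1/2}^1\frac{dt}{\sigma_t^2}=\log\frac1q.
\end{equation}

Given $X_{1/2}$, the endpoints are independent and have the same law. So
\[ K_n(M,M')=\int R(M,X)R(M',X)\,d\rho_{1/2}(X), \]
where $R$ is the density of $(X_0,X_{1/2})$ with respect to
$\omega_n\otimes\rho_{1/2}$, averaged over conjugation of one variable. The
kernel $R$ is Hilbert--Schmidt. Indeed, its squared norm is at most
$\int k(M,M)d\omega_n$, and this is finite because
$W+u=n\Tr V-(D-2)u$ is $n(q+1/q)$-convex and $q+1/q>2$. The singular value
expansion of $R$ gives
\begin{equation} \label{mercer}
 K_n(M,M')=\sum_{i\geq1}\lambda_i\,e_i(M)e_i(M')
\end{equation}
for all $M,M'$ in a set of full measure. Here
$1=\lambda_1\geq\lambda_2\geq\cdots>0$, and the $e_i$ are real, invariant and
orthonormal in $L^2(\omega_n)$, with $e_1=1$.

Part (a) of the next lemma adapts E.~Milman's use of Caffarelli's theorem to
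compare spectra \cite{Mil}. Part (b) is a time-dependent form of L.~Gross's
proof of hypercontractivity \cite{LG}.

\begin{lemma} \label{lemma43}
\begin{enumerate}
\item[\rm (a)] For every $\varepsilon>0$ we have
$\sum_i\lambda_i^\varepsilon\leq\prod_{m\geq1}(1-q^{\varepsilon m})^{-1}$.
\item[\rm (b)] For every $i$ we have $\|e_i\|_{1+1/q}^2\leq1/\lambda_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $0=j_1\leq j_2\leq\cdots$ be the degrees of an orthonormal basis of
invariant Hermite polynomials. The value $j$ occurs at most $p(j)$ times. We
claim that smooth invariant functions $g_1,\ldots,g_N$ which are orthonormal
in $L^2(\rho_t)$ satisfy
\begin{equation} \label{kyfan}
 \frac1n\sum_{i=1}^N\int|\nabla g_i|^2d\rho_t\geq\frac{j_1+\cdots+j_N}{\sigma_t^2}.
\end{equation}
For the Gaussian of variance $\sigma_t^2/n$, this is Ky Fan's principle for
the Ornstein--Uhlenbeck operator on invariant functions. In general we
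compose the $g_i$ with the Brenier map. This preserves invariance and
orthonormality, and it does not increase the Dirichlet integrals. So
(\ref{kyfan}) holds.

Put $f_{i,t}(M)=\E[e_i(X_1)\mid X_t=M]$. These functions are invariant, and
smooth for $t<1$. Let $\Gamma_t$ be the Gram matrix of
$f_{1,t},\ldots,f_{N,t}$ in $L^2(\rho_t)$. Then $\Gamma_t\leq1$ and
$\Gamma_{1/2}={\rm diag}(\lambda_1,\ldots,\lambda_N)$. The $f_{i,t}(X_t)$
are square integrable martingales, so It\^o's formula gives
\[ \frac d{dt}(\Gamma_t)_{il}=\frac1n\int\nabla f_{i,t}\cdot\nabla f_{l,t}\,d\rho_t \]
for almost every $t$. Applying (\ref{kyfan}) to an orthonormal basis of the
span of the $f_{i,t}$, we find
\[ \frac d{dt}\log\det\Gamma_t\geq\frac{j_1+\cdots+j_N}{\sigma_t^2},
   \qquad \tfrac12<t<1. \]
By (\ref{sigmat}), it follows that
$\lambda_1\cdots\lambda_N\leq q^{j_1}\cdots q^{j_N}$ for every $N$. This
weak majorization of the logarithms implies
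\[ \sum_i\lambda_i^\varepsilon\leq\sum_iq^{\varepsilon j_i}
   \leq\sum_{j\geq0}p(j)q^{\varepsilon j}, \]
and part (a) follows.

(b) Let $g$ be bounded above and below by positive constants, and put
$g_t(M)=\E[g(X_{1/2})\mid X_t=M]$ for $t\leq1/2$. Define $s=s(t)$ by
$s'=-(s-1)/\sigma_t^2$ and $s(1/2)=2$. Then $s(0)=1+1/q$ by (\ref{sigmat}).
Write $J_t=\int g_t^{s-2}|\nabla g_t|^2d\rho_t$. By It\^o's formula,
\[ \|g_t\|_{L^s(\rho_t)}^s\,\frac d{dt}\log\|g_t\|_{L^s(\rho_t)}
   =\frac{s'}{s^2}\Ent_{\rho_t}(g_t^s)+\frac{s-1}{2n}J_t. \]
The logarithmic Sobolev inequality states that
$\Ent_{\rho_t}(g_t^s)\leq\sigma_t^2s^2J_t/(2n)$. So the right-hand side is
nonnegative, and
\[ \|g_0\|_{L^{1+1/q}(\omega_n)}\leq\|g\|_{L^2(\rho_{1/2})}. \]
By positivity and approximation this extends to all $g\in L^2(\rho_{1/2})$.
For $g=f_{i,1/2}$ it reads $\lambda_i\|e_i\|_{1+1/q}\leq\sqrt{\lambda_i}$,
which is part (b).
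\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem42}]
By (\ref{defq}) we have $D<1+1/q$. Choose $r>1$ with $rD<1+1/q$.
Interpolating between $\|e_i\|_2=1$ and Lemma \ref{lemma43}(b), we find
$\theta<1$, depending only on $\kappa$ and $D$, such that
\begin{equation} \label{eibound}
 \|e_i\|_{rD}^2\leq\lambda_i^{-\theta}.
\end{equation}
Then (\ref{mercer}) and Lemma \ref{lemma43}(a) give
\begin{equation} \label{diag}
 \|K_n(M,M)\|_{rD/2}\leq\sum_i\lambda_i^{1-\theta}\leq C.
\end{equation}
By (\ref{mercer}) we also have
$\prod_{xy}K_n(M_x,M_y)\leq\prod_xK_n(M_x,M_x)^{D/2}$. Therefore
\begin{equation} \label{Lr}
 \Big\|\prod_{xy\in E}K_n(M_x,M_y)\Big\|_{L^r(\omega_n^{\otimes v})}\leq e^{Cv}.
\end{equation}
In view of (\ref{rewritten}), this contains the upper bound in (a).

For the lower bound let $\Psi(M)=(\sqrt{\lambda_i}\,e_i(M))_i\in\ell^2$.
Lemma \ref{lemma43}(a) gives $\sum_i\lambda_i^{1/2}\leq C_1$, and so
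$i\leq C_1\lambda_i^{-1/2}$. Hence $\int\sum_ii\Psi_i^2\,d\omega_n\leq C_1^2$.
With probability at least $1/2$, the vector $\Psi$ lies in the fixed compact
set $\{\sum_ii\Psi_i^2\leq2C_1^2\}$. Cover this set by $C_2$ sets of diameter
at most $1$. One of them has a preimage $S$ with
$\omega_n(S)\geq1/(2C_2)$. Since $\Psi_1=1$, we have for $M,M'\in S$,
\[ 2K_n(M,M')=\|\Psi(M)\|^2+\|\Psi(M')\|^2-\|\Psi(M)-\Psi(M')\|^2\geq1. \]
Restricting all $M_x$ to $S$ gives $Z_n(G)\geq b_n^v(2C_2)^{-v}2^{-|E|}$.
This completes (a), and together with (\ref{Lr}) it gives (b).
\medskip

The function $H(M)=\Tr h(M)-\int\Tr h\,d\omega_n$ is $\sqrt n$-Lipschitz.
Since $\omega_n=\rho_0$, Gaussian concentration gives
\begin{equation} \label{conc}
 \omega_n(|H|>t)\leq2e^{-t^2/(2\sigma_0^2)}.
\end{equation}
By (b) and H\"older's inequality, $\E\exp(\delta\sum_xH(M_x)^2)\leq e^{Cv}$
for some $\delta=\delta(\kappa,D)>0$. Jensen's inequality gives (c).
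\medskip

The measure $\nu_n$ in (\ref{onesite}) is proportional to
$K_n(M,M)^{D/2}d\omega_n$, and $K_n(M,M)\geq1$. So (\ref{diag}) and
(\ref{conc}) imply $\nu_n(|H|>\eta n)\leq Ce^{-\delta\eta^2n^2}$ for every
$\eta>0$. On the other hand, let $\mu$ minimize $F$. By the large deviation
principle in the proof of Corollary \ref{cor33}, each neighborhood of $\mu$
has $\nu_n$-probability $e^{-o(n^2)}$. Therefore
\[ \int h\,d\mu=\lim_{n\to\infty}\frac1n\int\Tr h\,d\omega_n \]
for every Lipschitz $h$. This determines $\mu$ and proves (d).
\end{proof}

\section{Special form in the Gaussian case}

Let $V(t)=\frac12\kappa t^2$ with $\kappa>D$. Lemma \ref{lemma41} is then
satisfied by $u=\frac{nq}2|M|^2$ and $W=\frac n{2q}|M|^2$. With
$\sigma^2=q/(1-q^2)$ we get
\[ b_n=\Big(\frac{2\pi\sigma^2}n\,(1-q^2)^{D/2}\Big)^{n^2/2}, \]
and $\omega_n$ is the GUE whose limiting density is the semicircle on
$[-2\sigma,2\sigma]$. This is the solution of \cite{Gr}, and Theorem
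\ref{theorem42}(c) shows that it is the true limit on every graph.

Let $A_G$ be the adjacency matrix of $G$, and put
\[ L_G(w)=1-wA_G+(D-1)w^2,\qquad
   \zeta_G(w)=\frac{(1-w^2)^{v-|E|}}{\det L_G(w)}. \]
By the Ihara--Bass formula \cite{Bass}, $\zeta_G$ is the Ihara zeta function
of $G$. For $0<w\leq q$ we have $L_G(w)\geq(1-w)(1-(D-1)w)>0$. With $T_m$
the Chebyshev polynomials, we define
\[ \xi_m(M)=\frac2{\sqrt m}\Big(\Tr T_m\Big(\frac M{2\sigma}\Big)
   -\int\Tr T_m\Big(\frac{M'}{2\sigma}\Big)d\omega_n(M')\Big). \]

\begin{theorem} \label{theorem51}
Fix a $D$-regular graph $G$ and $\kappa>D$, and let $n\to\infty$.
\begin{enumerate}
\item[\rm (a)] The partition function satisfies
\[ \frac{Z_n(G)}{b_n^v}\longrightarrow\prod_{m=1}^\infty\zeta_G(q^m)^{1/2}. \]
\item[\rm (b)] The vectors $(\xi_m(M_x))_x$, $m=1,2,\ldots$, converge with
all joint moments to independent centered Gaussian vectors with covariance
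matrices $(1-q^{2m})L_G(q^m)^{-1}$.
\item[\rm (c)] Choose a point $t_x\in(-2\sigma,2\sigma)$ for each vertex.
The eigenvalues of the $M_x$ near $t_x$, rescaled to unit density, converge
to independent sine processes.
\end{enumerate}
\end{theorem}

\begin{proof}
By Johansson's theorem \cite{Joh}, the $\xi_m$ converge under $\omega_n$,
with all moments, to independent standard Gaussian variables. For a finitely
supported multi-index $\alpha$ let $h_\alpha(\xi)=\prod_mh_{\alpha_m}(\xi_m)$,
where the $h_l$ are the orthonormal Hermite polynomials. Give it the weight
$|\alpha|=\sum_mm\alpha_m$.

For $n\geq j$, the $h_\alpha(\xi)$ with $|\alpha|\leq j$ form a basis of the
invariant polynomials of degree at most $j$. Their Gram matrix tends to the
identity. Orthonormalizing them in order of increasing weight, we obtain
polynomials $e_\alpha$ in $\xi$ whose coefficients tend to those of
$h_\alpha$. Each $e_\alpha$ is orthogonal to all invariant polynomials of
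degree less than $|\alpha|$, and hence, by averaging, to all polynomials of
such degree. Here $k$ is the Mehler kernel with parameter $q$, so $e_\alpha$
is an eigenfunction of $K_n$ with eigenvalue $q^{|\alpha|}$.

Insert (\ref{mercer}) for each edge in $\prod_{xy}K_n(M_x,M_y)$. By
(\ref{eibound}) and H\"older's inequality at each vertex, a term in which the
edges carry the degrees $j_{xy}$ has $L^r$ norm at most
$\prod q^{(1-\theta)j_{xy}}$. There are at most $\prod p(j_{xy})$ such terms.
So the expansion converges absolutely in $L^r$, uniformly in $n$.

We may therefore pass to the limit term by term, also after multiplying by a
monomial in the variables $\xi_m(M_x)$. The limiting sum factors over $m$. In
the $m$th factor, with $w=q^m$, each edge carries the one-dimensional Mehler
kernel
\[ \sum_lw^lh_l(s)h_l(t)=\frac1{\sqrt{1-w^2}}
   \exp\Big(-\frac{w^2s^2+w^2t^2-2wst}{2(1-w^2)}\Big). \]
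The product of these kernels and the standard Gaussian density on
$\mathbb R^v$ is
\[ (2\pi)^{-v/2}(1-w^2)^{-|E|/2}
   \exp\Big(-\frac{\langle\xi,L_G(w)\xi\rangle}{2(1-w^2)}\Big). \]
This is $\zeta_G(w)^{1/2}$ times the Gaussian density with covariance
$(1-w^2)L_G(w)^{-1}$. Parts (a) and (b) follow.
\medskip

For (c) we first work under $\omega_n$. Let $g$ be smooth, compactly
supported, and equal to a polynomial on $[-3\sigma,3\sigma]$. By Levin and
Lubinsky \cite[Theorem 1.1]{LL}, multiplying the Gaussian weight by a fixed
bounded positive continuous function, here $e^{g}$, does not change the sine
kernel limit in the bulk. By \cite{Joh}, the exponential moments of the
centered statistic $\Tr g$ converge to their Gaussian values. Consequently,
for a bounded continuous function $\Phi$ of the rescaled point process, the
expectation of $\Phi\,e^{\Tr g-\E\Tr g}$ factors in the limit. So the point
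process and the $\xi_m$ converge jointly to independent limits.

We have seen that the density in (\ref{rewritten}) can be approximated in
$L^1$, uniformly for large $n$, by fixed polynomials in the $\xi_m(M_x)$.
Hence $\prod_x\Phi_x$ has the same limiting expectation under
(\ref{rewritten}) as under $\omega_n^{\otimes v}$. This proves (c).
\end{proof}

\begin{remark}
Part (a) establishes the product formula of \cite{MO} for regular graphs, in
the whole range where the integral converges. Part (b) says that the $m$th
mode is a lattice free field with squared mass
$q^{-m}(1-q^m)(1-(D-1)q^m)$, compare \cite{AGS}. If $D\geq3$ and
$\kappa\downarrow D$, only the mode $\Tr M_x$ becomes massless. This agrees
with the conclusion of \cite{Gr} that the Gaussian model does not induce
continuum QCD.
\end{remark}

For non-Gaussian convex $V$ we have bounded the error term in (\ref{intro}),
but we have not proved that it converges, and we have not determined the
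local statistics. We expect that both questions can be approached through
(\ref{rewritten}) and (\ref{mercer}), once the large $n$ behavior of
$\omega_n$ and of each fixed eigenfunction of $K_n$ is known.

\end{document}
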